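\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Knotted handle decomposing spheres and tethered knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a proof without case analysis of a theorem of Ishii, Kishimoto
and Ozawa: if the exterior of a handlebody-knot is boundary-irreducible,
then any two maximal unnested sets of knotted handle decomposing spheres
are related by isotopies and annulus-moves.
We replace each sphere with a torus and an annulus joining the torus to
the handlebody, and we move first the tori and then the annuli.
As a by-product, we see that the tori are unique up to isotopy alone.
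\end{abstract}

\maketitle

\section{Introduction}

By a \textit{handlebody-knot} of genus $g$ we mean a genus $g$
handlebody $H$ in $S^3$.
We work in the piecewise linear category, and write $E(V)=S^3-\Int V$
for a compact $3$-manifold $V\subset S^3$.
A \textit{meridian} of a handlebody is the boundary of an essential disk
in it.
When $Y$ is a knot exterior, a meridian of the solid torus $E(Y)$ is
also called a meridian of $Y$.

\begin{definition}[\cite{IKO}]
Let $S\subset S^3$ be a $2$-sphere which meets $H$ in two parallel
essential disks.
We call $S$ a \textit{knotted handle decomposing sphere} for $H$ if the
annulus $S\cap E(H)$ is neither compressible nor boundary-parallel in
$E(H)$.
We say that $S$ \textit{bounds} $(B,K;H)$ if $B$ is a $3$-ball with
boundary $S$, and $H\cup E(B)$ is a solid torus whose core is a
nontrivial knot $K$.
\end{definition}

If $S$ bounds $(B,K;H)$, a count of genera shows that $B\cap H$ is a
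$1$-handle attached to the ball $E(B)$.
Thus $B\cap E(H)$ is an exterior of $K$, and the core of the annulus
$B\cap\partial H$ is a meridian both of this exterior and of $H$.

Ishii, Kishimoto and Ozawa~\cite[Theorem~2.2]{IKO} proved that, when
$E(H)$ is boundary-irreducible, a maximal unnested set of such spheres
is unique up to isotopies and annulus-moves.
They used this to distinguish $6_{14}$ from $6_{15}$ in the table
of~\cite{IKMS}.
Koda and Ozawa~\cite[Theorem~B.3]{KO}, who also require $S\cap E(H)$ to
be boundary-incompressible, extended the theorem to boundary-reducible
exteriors; we do not treat that extension.
Related uniqueness theorems are known for spatial graphs~\cite{FMN}, for
handlebody-links~\cite{BPPW}, and for spheres meeting $H$ in three
disks~\cite{BPW}.

The proof in~\cite{IKO} intersects one set of spheres with the other.
It has three cases: essential arcs, which are excluded by finding the
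slope of a disk in a knot exterior; loops with an outermost annulus
inside a ball; and loops with an outermost annulus outside it.
It then sorts out the four relative positions of two balls with disjoint
boundaries.

We reprove the theorem after collapsing each ball of the first set, in
$E(H)$, to a knot exterior $Y$ disjoint from $H$ and one annulus $C$
joining $Y$ to $H$.
This removes the cases.
Essential arcs cannot occur, since $\partial Y$ is closed and, once $Y$
has been moved, one end of $C$ misses the other spheres.
An outermost annulus starts on $\partial H$, so it is never inside $Y$.
Finally, the whole of $Y\cup C$ is moved off the other spheres, so only
a pigeonhole count remains.
The original proof is brief, and the gain is in structure rather than in
printed length, because we also verify the preliminary facts which are
only stated or cited there.
We use neither Schubert's factorization theorem~\cite{Schubert49} nor
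the JSJ decomposition.

Several ingredients are borrowed.
The torus $\partial Y$ appears in the definition of an annulus-move
in~\cite{IKO}, and the move along an outermost annulus and the closing
appeal to maximality and primeness come from the same paper.
For a composite knot, $\partial Y$ is a classical swallow-follow torus
(cf.~\cite{Schubert53,Budney}).
The annulus $C$ is a peripherally compressing annulus in the sense
of~\cite{KO}.
Our surgery on $C$ imitates Hatcher's surgery on arcs~\cite{Hatcher},
and we take the word ``tether'' from Hatcher and Vogtmann~\cite{HV}.

In Section~\ref{sec:tethers}, we translate spheres and annulus-moves
into the language of tethers.
In Section~\ref{sec:uniqueness}, we prove the theorem and observe that
the tori are unique up to isotopy.

\section{Decomposing spheres and tethers}
\label{sec:tethers}

From now on, $E(H)$ is boundary-irreducible.
It is irreducible because $H$ is connected.
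Isotopies of decomposing spheres preserve $H$.
Disjoint meridians of $H$ bound disjoint disks in $H$, which are unique
up to isotopy, so it suffices to keep track of what happens in $E(H)$.

We recall the remaining definitions of~\cite{IKO}.
Knotted handle decomposing spheres $S_1,\ldots,S_n$ form an
\textit{unnested} set if they bound $(B_i,K_i;H)$ with mutually disjoint
balls $B_i$.
The set is \textit{maximal} if no unnested set has more members.
Let $F$ be an annulus properly embedded in $E(H)-\Int B_i$ which joins a
core of $S_i\cap E(H)$ to the boundary of an essential disk $D$ in $H$.
Push the torus $\partial(B_i\cap E(H))$ off $H$, cut it along
$F\cap S_i$, and close it up with two parallel copies of $F\cup D$.
Replacing $S_i$ with this sphere is the \textit{annulus-move} along $F$.
We only use annuli $F$ which miss the other balls.

We assume three standard facts (cf.~\cite{Jaco}) about a compact,
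orientable, irreducible and boundary-irreducible $3$-manifold $M$.
Surfaces in them are properly embedded, and intersections are
transverse.
\begin{itemize}
\item[(F1)]
An incompressible annulus in $M$ is boundary-incompressible unless it is
boundary-parallel.
\item[(F2)]
Let $P$ and $Q$ be incompressible, boundary-incompressible surfaces in
$M$ whose components are annuli or tori.
If no isotopy of $P$ reduces the number $|P\cap Q|$ of components, then
each loop and arc of $P\cap Q$ is essential in both surfaces.
(This is the usual innermost disk and outermost arc argument.)
\item[(F3)]
The number of disjoint, mutually non-parallel incompressible tori in $M$
is bounded (Haken--Kneser finiteness~\cite{Haken}).
\end{itemize}
Fact (F3) is needed only for the existence of a maximal set.

\begin{definition}
Let $Y\subset\Int E(H)$ be the exterior of a nontrivial knot.
A \textit{tether} of $Y$ is an annulus $C$, properly embedded in
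$E(H)-\Int Y$, which joins a meridian of $Y$ to a meridian of $H$.
A \textit{system} is a finite collection of mutually disjoint sets
$Y_i\cup C_i$ of this form.
An \textit{exchange} replaces one tether $C_i$ with a tether of $Y_i$
which is disjoint from $C_i$ and from the other members of the system.
\end{definition}

Let $Y$ be the exterior of $K$, let $C$ be a tether of $Y$, and let
$D\subset H$ be a disk bounded by $C\cap\partial H$.
A thin regular neighborhood $B$ of $Y\cup C\cup D$ is a ball, since
$E(B)$ is the solid torus $E(Y)$ cut along its meridian disk $C\cup D$.
Moreover $X=B\cap E(H)$ is a regular neighborhood of $Y\cup C$ in
$E(H)$, and is again an exterior of $K$.
Hence $\partial B$ bounds $(B,K;H)$.
We call $\partial B$ the \textit{sphere of} $Y\cup C$; it is well
defined up to isotopy.

Every unnested set consists of the spheres of a system.
Indeed, remove a collar of the boundary from $B_i\cap E(H)$ to get
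$Y_i$, and let $C_i$ be the vertical annulus in this collar over the
core of $B_i\cap\partial H$.

\textit{An exchange changes the spheres by an annulus-move.}
To see this, let $C^*$ replace $C$, and take $X$ so thin that it meets
$C^*$ in a collar of $C^*\cap Y$.
Let $F$ be the rest of $C^*$.
Pushing $\partial X$ off $H$, and on along $C$, gives the boundary of a
regular neighborhood of $Y$.
Cutting this torus and attaching two copies of $F$ gives the frontier of
a regular neighborhood of $Y\cup C^*$, as required.

\begin{lemma} \label{lem:system}
In a system $\{Y_i\cup C_i\}_{i=1}^m$, each $\partial Y_i$ and each
$C_i$ is incompressible in $E(H)$.
The spheres of the system form an unnested set of knotted handle
decomposing spheres, except possibly when $g=m=1$.
\end{lemma}

\begin{proof}
Let $X_i$ be a regular neighborhood of $Y_i\cup C_i$ in $E(H)$, and
$A_i$ its frontier.
The cores of $C_i$ and $A_i$ and the meridian of $Y_i$ are homotopic to
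a meridian of $H$, which is nontrivial in $\pi_1(E(H))$ by the loop
theorem.
Hence $C_i$ and $A_i$ are incompressible.
So is $\partial Y_i$, whose only compressing disks in $S^3$ are meridian
disks of $E(Y_i)$.

Suppose that $A_i$ is boundary-parallel.
Since $X_i$ is not a solid torus, the parallelism is the other side of
$A_i$.
Then $g=1$, as $\partial H$ is a union of two annuli, and $m=1$, as a
solid torus contains no incompressible torus.
\end{proof}

The exception does not affect maximal sets.
For if $g=1$ and $S$ is a knotted handle decomposing sphere, then
$S\cap E(H)$ cuts $E(H)$ into two knot exteriors.
Both knots are nontrivial because $S\cap E(H)$ is not boundary-parallel,
so two parallel copies of $S$ form an unnested set.
Lemma~\ref{lem:system} therefore gives the following in every genus.
\begin{itemize}
\item[$(*)$]
If a maximal unnested set has $n\geq1$ members, then the spheres of any
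system with $n$ members form a maximal unnested set, and no system has
$n+1$ members.
\end{itemize}

\section{Uniqueness of a maximal unnested set}
\label{sec:uniqueness}

The next lemma says that the knots of a maximal set are prime.

\begin{lemma} \label{lem:prime}
Let $\{Y_i\cup C_i\}_{i=1}^n$ be a system whose spheres form a maximal
unnested set.
Then every annulus $G$ properly embedded in $Y_i$ and bounded by two
meridians is boundary-parallel in $Y_i$.
\end{lemma}

\begin{proof}
Two meridian disks of $E(Y_i)$ complete $G$ to a sphere which meets the
core of $E(Y_i)$ twice.
So $G$ cuts $Y_i$ into two knot exteriors, each having the core of $G$
as a meridian.
Isotope $G$ so that $C_i\cap Y_i$ is a component of $\partial G$.
Delete a thin neighborhood of $G$ from $Y_i$, and replace $C_i$ with two
parallel copies, one attached to each piece.
If both knots were nontrivial, we would have a system with $n+1$
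members, contrary to $(*)$.
Hence one piece is a solid torus with the core of $G$ as a longitude,
and $G$ is parallel through it into $\partial Y_i$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.2]{IKO}}] \label{thm:main}
Let $H$ be a handlebody-knot such that $E(H)$ is boundary-irreducible.
Then there is a maximal unnested set of knotted handle decomposing
spheres for $H$, and any two such sets are related by isotopies and
annulus-moves.
\end{theorem}

\begin{proof}
The tori of a system are incompressible.
No two are parallel, since the region of $E(H)$ between them contains
$\partial H$.
So a maximal unnested set exists by (F3).

Let $\mathcal{S}$ and $\mathcal{S}'$ be maximal unnested sets with
$n\geq1$ members.
Represent $\mathcal{S}$ by a system $\{Y_i\cup C_i\}$, and put
$Y=\bigcup Y_i$ and $C=\bigcup C_i$.
Let $B'_j$ be the balls of $\mathcal{S}'$, and put
\[
X'_j=B'_j\cap E(H),\qquad A'_j=\partial B'_j\cap E(H),\qquad
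A'=A'_1\cup\cdots\cup A'_n.
\]
The surface $A'$ is incompressible, and boundary-incompressible by (F1).
We keep it fixed.

\smallskip
\textit{Step 1: An isotopy moves $Y$ off $A'$.}
Isotope the system to minimize $|\partial Y\cap A'|$.
By (F2), the intersection consists of loops essential in both surfaces.
Suppose that $Y_i$ meets $A'_j$.
A loop of $\partial Y_i\cap A'_j$ nearest to $\partial A'_j$ bounds a
disk of $\partial B'_j$ lying in $E(Y_i)$.
So it is a meridian of $Y_i$, and so are the other loops of
$\partial Y_i\cap A'_j$, which are parallel to it.
Thus a component $G$ of $Y_i\cap A'_j$ is an annulus bounded by
meridians.
By Lemma~\ref{lem:prime}, $G$ cuts a product region off $Y_i$.
Shrinking $Y_i$ across this region and just past $G$, by an isotopy
which carries $C_i$ along, reduces $|\partial Y\cap A'|$.
Hence $Y\cap A'=\emptyset$.

\smallskip
\textit{Step 2: Isotopies and exchanges move $C$ off $A'$.}
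Put $M=E(H)-\Int Y$.
It is irreducible and boundary-irreducible, since $E(H)$ is so and
$\partial Y$ is incompressible.
The surface $A'$ remains incompressible and boundary-incompressible in
$M$.
So is $C$, by Lemma~\ref{lem:system} and because a tether joins
different components of $\partial M$.
Minimize $|C\cap A'|$ by isotopies of $M$ and exchanges.
By (F2), the components of $C\cap A'$ are essential in both surfaces.
They are loops, since an essential arc of $C$ has an end on
$\partial Y$, which misses $A'$.

Suppose that $C\cap A'\neq\emptyset$.
Take a subannulus $F$ of $A'$, with interior disjoint from $C$, which
joins a loop of $\partial A'$ to a loop $l$ of some $C_i\cap A'$.
Let $R$ be the part of $C_i$ between $Y_i$ and $l$.
Then $R\cup F$ is a tether of $Y_i$.
Push it slightly off itself, to the side of the quadrant between $R$ and
$F$ at $l$.
The new tether misses $C_i$ and the other members of the system, and it
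meets $A'$ only in copies of the loops of $A'\cap\Int R$.
Since $l$ is lost, this exchange reduces $|C\cap A'|$.
Hence $C\cap A'=\emptyset$.

\smallskip
\textit{Step 3: The spheres of the system are now isotopic to
$\mathcal{S}'$.}
Each $Y_i\cup C_i$ is connected and misses $A'$.
It lies in some $X'_j$, for otherwise it could be added to a system
representing $\mathcal{S}'$, contrary to $(*)$.
No $X'_j$ contains two of them, for they could replace the $j$th member
of that system, again contrary to $(*)$.
After renumbering, a thin regular neighborhood $X_i$ of $Y_i\cup C_i$
lies in $X'_i-A'_i$ for every $i$.

The frontier $A_i$ of $X_i$ is bounded by two cores of the annulus
$X'_i\cap\partial H$, and these are meridians of $X'_i$.
Lemma~\ref{lem:prime} applies to $X'_i$, which differs only by a collar
from a knot exterior of the system representing $\mathcal{S}'$.
So $A_i$ is boundary-parallel in $X'_i$.
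Since $X_i$ is not a solid torus, the product region is the closure of
$X'_i-X_i$.
Its boundary consists of $A_i$, $A'_i$ and two annuli in $\partial H$.
Pushing each $A_i$ across this region onto $A'_i$ carries the spheres of
the system to $\mathcal{S}'$.

\smallskip
Every exchange was an annulus-move, and by $(*)$ every intermediate set
of spheres was a maximal unnested set.
The theorem follows.
\end{proof}

\begin{proposition}
If the spheres of a system form a maximal unnested set, then the union
of its tori is determined by $H$ up to isotopy in $E(H)$.
\end{proposition}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, Steps 1 and 3 are isotopies, and
Step 2 leaves $Y$ unchanged.
At the end, each $\partial Y_i$ is parallel to $\partial X'_i$ in
$X'_i$.
\end{proof}

\end{document}
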